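\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ecc}{\overline{\mathrm{co}}}
\DeclareMathOperator{\ec}{co}

\begin{document}
\title{Asplund spaces with numerical index one and no copy of $c_0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an infinite-dimensional real Banach space with numerical
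index~$1$ which has separable dual and does not contain $c_0$. The
numerical index of its dual can be made arbitrarily small. More
generally, every separable real Banach space is $1$-complemented in a
space with numerical index~$1$, with a complement that has separable
dual and does not contain $c_0$.
\end{abstract}

\maketitle

\section{Introduction}

The numerical index of a Banach space goes back to G.~Lumer, and its
systematic study began with the paper \cite{DMPW} of J.~Duncan,
C.~McGregor, J.~Pryce, and A.~White. Let $X$ be a Banach space with
closed unit ball $B_X$, unit sphere $S_X$ and dual $X^*$. A bounded
operator $T$ on $X$ has \emph{numerical radius}
$$
v(T)=\sup\{|x^*(Tx)|\ :\ x\in S_X,\ x^*\in S_{X^*},\ x^*(x)=1\},
$$
and the \emph{numerical index} $n(X)$ is the infimum of $v(T)$ over
the operators of norm one. Thus $n(X)=1$ means that norm and numerical
radius agree, as they do on $C(K)$ and on $L_1(\mu)$. All spaces in
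this paper are real.

A geometric condition which forces $n(X)=1$ was found by K.~Boyko,
V.~Kadets, M.~Mart\'{\i}n, and D.~Werner
\cite[Proposition~2.2]{BKMW}. They call $X$ \emph{lush} if, given
$x,y\in S_X$ and $\eps>0$, some slice
$S=\{\xi\in B_X: f(\xi)>1-\eps\}$ with $f\in S_{X^*}$ contains $y$ and
satisfies $\dist(x,\ec(S\cup-S))<\eps$. With this tool they produced
Asplund spaces with $n(X)=1$ and $n(X^*)<1$. Their examples are built
around a copy of $c_0$, and it was later shown that every separable
space containing $c_0$ has an equivalent lush norm \cite{BKMM}.

In the other direction, one wants to know what $n(X)=1$ says about the
isomorphic structure of an infinite-dimensional space $X$.
G.~L\'opez, M.~Mart\'{\i}n, and R.~Pay\'a \cite{LMP} proved that such
a space contains $\ell_1$ if it has the Radon--Nikod\'ym property, and
that $X^*$ contains $\ell_1$ if $X$ is an Asplund space. The second
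conclusion holds in fact without any extra hypothesis \cite{AKMMS}.
Kadets, Mart\'{\i}n, and Pay\'a asked whether $X$ itself must contain
$c_0$ or $\ell_1$ \cite[\S4]{KMP}. For Asplund spaces the question is
whether $X$ contains $c_0$. This would be the dual form of the theorem
on the Radon--Nikod\'ym property, it is true for isometric preduals of
$L_1$ \cite{Zip}, and together with \cite{BKMM} it would characterize
the separable Asplund spaces that can be renormed to have numerical
index~$1$.

Our purpose is to show that the answer is negative for Asplund spaces,
even for those having a finite-dimensional decomposition with an upper
$\ell_2$-estimate.

\begin{theorem}\label{th:main}
Let $E\neq\{0\}$ be a separable Banach space and let $\eta>0$. There
is a Banach space $X=E\oplus W$ with the following properties.
\begin{enumerate}
\item[(a)] The norm of $X$ extends that of $E$, and the projection
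onto $E$ along $W$ has norm one.
\item[(b)] $W$ is infinite-dimensional and has a finite-dimensional
decomposition with an upper $\ell_2$-estimate. In particular, $W^*$ is
separable.
\item[(c)] $X$ is lush, and so $n(X)=1$.
\item[(d)] $W$ contains no isomorphic copy of $c_0$.
\item[(e)] $n(X^*)\leq n(E^*)+\eta$.
\end{enumerate}
\end{theorem}

When $E$ is the Euclidean plane we obtain the space announced in the
title. By (e), it also shows that the failure of duality discovered in
\cite{BKMW} does not depend on the presence of $c_0$.

Let us describe the method. As in \cite[Example~3.1]{BKMW} and
\cite{BKMM}, lushness comes from a norming sequence of functionals
$f_s$ which behave like signs and which accumulate, in the weak$^*$
topology, at the other functionals needed to compute the norm. We
define them by a triangular recursion of the kind introduced by
J.~Bourgain and F.~Delbaen \cite{BD}. The upper estimate is obtained
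with a square variation norm, a familiar device (see \cite{Prus}, for
instance). The new ingredient is a small cubic deformation of the unit
ball of an $\ell_\infty$-sum, after which we take the convex hull. The
deformation is weak enough for the dual to remain separable, and
strong enough to exclude almost isometric copies of $c_0$. James'
distortion theorem then excludes all copies.

The paper is organized as follows. Section~\ref{sec:bodies} contains
the construction and the main estimate on supporting functionals. In
Section~\ref{sec:lush} we define $X$ and prove (a), (b) and (c).
Section~\ref{sec:counter} gives (d), (e) and the resulting
counterexamples.

We end the introduction with some notation. We write $\ec$ and $\ecc$
for the convex and the closed convex hull, and $\E$ for expectation.
An \emph{interval} is a finite, possibly empty, interval of
$\N=\{1,2,\dots\}$. Standard facts on decompositions and on copies of
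$c_0$ and $\ell_1$ can be found in \cite{LT}.

\section{A sequence of convex bodies}\label{sec:bodies}

Fix a separable Banach space $E$ and a number $0<b\leq 1/4$, and put
$$
\delta=b/20,\qquad \theta=1-\delta,\qquad l_1=1,\qquad
l_{s+1}=l_s+s+4\quad(s\in\N).
$$
Let $H_0=E$. For $l\geq1$, let $H_l$ be the direct sum of the
following spaces:
\begin{itemize}
\item one copy of $H_{l-1}$ for each $s$ with $l_s<l$, called the
\emph{$s$-th copy};
\item if $l=l_s$ for some $s$, one copy of $\R^3$, with coordinates
$d_s,e_s,e_s'$.
\end{itemize}
So $H_1=\R^3$, and every $H_l$ with $l\geq1$ is non-zero and
finite-dimensional.

Let $\Omega=\prod_{l\geq0}H_l$. The component $x(l)$ of $x\in\Omega$
is its \emph{level $l$}. We denote by $P_I$ the projection onto the
levels in a set $I$, and we write $P_n=P_{[0,n]}$,
$\Omega_n=P_n\Omega$ and $G_n=P_{[1,n]}\Omega$. A functional
$u\in\Omega_n^*$ is identified with $uP_n$, and $G_n^*$ stands for the
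functionals in $\Omega_n^*$ that vanish on $E$. We regard
$d_s,e_s,e_s'$ as functionals on $\Omega$. Define
$M_s:\Omega\to\Omega$ by letting $(M_sx)(l)$ be the component of
$x(l+1)$ in the $s$-th copy of $H_l$ if $l\geq l_s$, and
$(M_sx)(l)=0$ if $l<l_s$.

We also fix two sequences of pairs. The first, $(m(s),k(s))$, takes
each value in $\N\times\N$ infinitely often. The second,
$(i(s),j(s))$, takes each pair of non-negative integers as a value
infinitely often, and satisfies $0\leq i(s),j(s)<s$. We put $f_0=0$.

We now define, by induction on $n$, a set $R_n\subset\Omega_n$, a norm
$\|\cdot\|_n$ and a seminorm $Z$ on $\Omega_n$, and, for $n\geq1$,
functionals $\varphi_{n,k}\in\Omega_n^*$ ($k\in\N$). To start, let
$R_0=B_E$, let $\|\cdot\|_0$ be the norm of $E$, and let $Z=0$ on $E$.

Let $n\geq1$. If $n=l_s$, put $\varphi_s=\varphi_{m(s),k(s)}$ when
$m(s)<n$ and $\varphi_s=0$ otherwise, and define
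\begin{equation}\label{eq:fw}
f_s=\varphi_s+d_s,\qquad w_s=\theta f_{i(s)}+e_s,\qquad
w_s'=\theta f_{j(s)}+e_s'.
\end{equation}
Whenever we work in $\Omega_n$, the index $s$ runs over the positive
integers with $l_s\leq n$. For $x\in\Omega_n$ let
\begin{equation}\label{eq:z}
z_s^n(x)=M_sx-b\,w_s(x)\,w_s'(x)\,P_{[l_s,n-1]}x
\ \in\ P_{[l_s,n-1]}\Omega .
\end{equation}
Solving for one level at a time, we see that $x\in\Omega_n$ is
determined by its \emph{linear coordinates}
$$
x(0),\quad f_s(x),\quad w_s(x),\quad w_s'(x),\quad
M_sx\in P_{[l_s,n-1]}\Omega,
$$
and that these may be prescribed freely. The same is true of the
\emph{parameters}
$$
x(0),\quad f_s(x),\quad w_s(x),\quad w_s'(x),\quad z_s^n(x).
$$
The vector $x$ depends continuously on its parameters. It depends
affinely on $(f_s(x))_s$ when the other parameters are fixed.

\begin{definition}\label{def:R}
$R_n$ is the set of all $x\in\Omega_n$ such that $\|x(0)\|\leq1$ and,
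for every $s$,
$$
|f_s(x)|=1,\qquad
\max\{|w_s(x)|,|w_s'(x)|\}+Z\bigl(z_s^n(x)\bigr)\leq1 .
$$
The set $Q_n$ is defined in the same way, with $|f_s(x)|\leq1$ in
place of $|f_s(x)|=1$.
\end{definition}

Only the values of $Z$ on $G_{n-1}$ are used here. As part of the
induction we know that $Z$ is a norm on $G_{n-1}$, for which the
projections onto intervals are contractive. Hence $R_n$ is bounded and
symmetric, and $Q_n$ is a neighbourhood of $0$. The affine dependence
just mentioned gives
\begin{equation}\label{eq:Q}
Q_n\subset\ec(R_n).
\end{equation}
We also have
\begin{equation}\label{eq:proj}
P_{n-1}R_n=R_{n-1}.
\end{equation}
Indeed, applying $P_{n-1}$ only deletes the last level of each $z_s^n$
and, if $n=l_s$, the parameters with index $s$. Conversely, a point of
$R_{n-1}$ can be extended by padding each $z_s^{n-1}$ with zero and,
if $n=l_s$, taking $f_s=1$ and $w_s=w_s'=0$.

Let $\|\cdot\|_n$ be the norm on $\Omega_n$ whose unit ball is
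$\ecc(R_n)$. Its dual norm is
$$
\|u\|_*=\sup\{|u(\rho)|\ :\ \rho\in R_n\}.
$$
For $u\in G_n^*$ and $x\in\Omega_n$ put
$$
U(u)=\max\Bigl(\sum_j\|uP_{I_j}\|_*^2\Bigr)^{1/2},\qquad
Z(x)=\max\{u(x)\ :\ u\in G_n^*,\ U(u)\leq1\},
$$
where the first maximum is over all families of disjoint intervals
$I_j\subset[1,n]$. By \eqref{eq:proj}, $\|u\|_*$ and $U(u)$ do not
change when $n$ is increased. Moreover, $U(uP_I)\leq U(u)$ for every
interval $I$. It follows that $Z$ extends the seminorm defined on
$\Omega_{n-1}$, that it is a norm on $G_n$, and that the $P_I$ are
contractive for it.

Finally, for $x\in\Omega_n$ and $\varphi\in\Omega_n^*$, let
\begin{align*}
p_n(x)&=\max_s|f_s(x)|,\\
q_n(x)&=\max\Bigl\{\|x(0)\|,\
 \max_s\bigl[\max\{|w_s(x)|,|w_s'(x)|\}+Z(M_sx)\bigr]\Bigr\},\\
\tau_n(\varphi)&=\sup\{\varphi(v)\ :\ v\in\Omega_n,\ p_n(v)=0,\
 q_n(v)\leq1\},
\end{align*}
and
$$
L_n=\{\varphi\in\Omega_n^*\ :\ \|\varphi\|_*\leq1,\
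\tau_n(\varphi)\geq1/2\}\cup\{0\}.
$$
Since $\Omega_n$ is separable, we may choose a weak$^*$-dense sequence
$(\varphi_{n,k})_k$ in $L_n$. This completes the induction.

\begin{lemma}\label{lem:basic}
Let $n\geq1$, $x\in\Omega_n$ and $N_n=\max\{p_n,q_n\}$.
\begin{enumerate}
\item[(a)] $Z(P_Ix)\leq Z(x)\leq\|x\|_n$ for every interval $I$.
\item[(b)] If $x_j\in G_n$ are supported on disjoint intervals, then
$Z(\sum_jx_j)^2\leq\sum_jZ(x_j)^2$.
\item[(c)] $Z(M_sx)\leq(1+b)Z(x)$, and each of $|d_s(x)|$, $|e_s(x)|$,
$|e_s'(x)|$ is at most $2Z(x)$.
\item[(d)] If $p_n(x)\leq1$ and $q_n(x)+bZ(x)\leq1$, then
$\|x\|_n\leq1$.
\item[(e)] $(1+b)^{-1}N_n(x)\leq\|x\|_n\leq(1-b)^{-1}N_n(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The second inequality in (a) follows from $\|u\|_*\leq U(u)$, and (b)
follows from $\sum_jU(uP_{I_j})^2\leq U(u)^2$ for disjoint intervals
$I_j$.

For $\rho\in R_n$, formula \eqref{eq:z} and (a) give
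$q_n(\rho)\leq1+b$, and in particular $Z(M_s\rho)\leq1+b$. By
\eqref{eq:fw}, $d_s$, $e_s$ and $e_s'$ are bounded by $2$ on $R_n$.
The definition of $U$ says that the unit ball of $(G_n,Z)$ is the
closed convex hull of the vectors
$$
y=\sum_ja_jP_{I_j}\rho_j\qquad
\Bigl(I_j\text{ disjoint},\ \rho_j\in R_n,\ \sum_ja_j^2\leq1\Bigr).
$$
The vectors $M_sP_{I_j}\rho_j$ are restrictions of the $M_s\rho_j$ to
disjoint intervals, so $Z(M_sy)\leq1+b$ by (a) and (b). Each of
$d_s,e_s,e_s'$ depends on a single level, so its modulus at $y$ is at
most $2$. This proves (c).

The hypotheses of (d) imply $x\in Q_n$, and \eqref{eq:Q} applies. The
first inequality in (e) holds because $N_n\leq1+b$ on $R_n$. If we had
$\|x\|_n=1$ and $N_n(x)<1-b$, then by (a) the vector $\lambda x$ would
satisfy the hypotheses of (d) for some $\lambda>1$, which is
impossible.
\end{proof}

We have no explicit list of the supporting functionals of
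$\ecc(R_n)$. The next proposition replaces such a list. It shows that
the $f_s$ and the members of $L_n$ suffice to compute the norm.

\begin{prop}\label{prop:support}
Let $x\in\Omega_n$ satisfy $\|x\|_n=1$ and $p_n(x)<1$. If
$\varphi\in\Omega_n^*$ and $\|\varphi\|_*=\varphi(x)=1$, then
$\varphi\in L_n$.
\end{prop}

\begin{proof}
Put $\tau=\tau_n(\varphi)$. Write $\varphi=\sum_sa_sf_s+\chi$, where
$\chi$ depends only on the linear coordinates other than the $f_s$.
The seminorm $q_n$ depends only on those coordinates too, so
$|\chi|\leq\tau q_n$. Choose signs $\sigma_s$ with
$\sigma_sa_s=|a_s|$, and $t>0$ with $p_n(x)+2t\leq1$.

Let $0<\gamma<t$. On an atomless probability space, take a simple
random vector $\rho$ with values in $R_n$ such that
$\|x-\E\rho\|_n<\gamma$. Then $|\E f_s(\rho)|\leq1-t$, so the event
$\{f_s(\rho)=-\sigma_s\}$ has probability at least $t/2$. For each
$s$, change the parameter $f_s(\rho)$ to $\sigma_s$ on a part of this
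event of probability exactly $t/2$. Leave the parameters $\rho(0)$,
$w_s(\rho)$, $w_s'(\rho)$, $z_s^n(\rho)$ as they are. We obtain a
simple random vector $\rho'$ with values in $R_n$, and
$\Delta=\rho'-\rho$ satisfies
$$
\E f_s(\Delta)=\sigma_st,\qquad \E|f_s(\Delta)|=t,\qquad
\Delta(0)=0,\qquad w_s(\Delta)=w_s'(\Delta)=0.
$$
By \eqref{eq:z}, it also satisfies
$$
M_s\Delta=b\,w_s(\rho)\,w_s'(\rho)\,P_{[l_s,n-1]}\Delta .
$$

Let $D<\infty$ be the supremum of $\|\E(h\Delta)\|_n$ over all random
variables $h$ with $|h|\leq1$. If $h$ is such a variable, so is
$h\,w_s(\rho)w_s'(\rho)$. Lemma~\ref{lem:basic}(a) therefore gives
$$
p_n\bigl(\E(h\Delta)\bigr)\leq t,\qquad
q_n\bigl(\E(h\Delta)\bigr)\leq bD .
$$
By Lemma~\ref{lem:basic}(e), $(1-b)D\leq\max\{t,bD\}$. Since $b<1-b$,
we get $D\leq t/(1-b)$, and hence $q_n(\E\Delta)\leq t/3$. Now
$$
1\geq\varphi(\E\rho')=\varphi(\E\rho)+t\sum_s|a_s|+\chi(\E\Delta)
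\geq1-\gamma+t\Bigl(\sum_s|a_s|-\frac\tau3\Bigr).
$$
Letting $\gamma\downarrow0$ we obtain $\sum_s|a_s|\leq\tau/3$. As
$q_n\leq1+b$ on $R_n$,
\begin{equation*}
1=\|\varphi\|_*\leq\sum_s|a_s|+(1+b)\tau\leq2\tau.\qedhere
\end{equation*}
\end{proof}

\section{A lush space with an upper $\ell_2$-estimate}\label{sec:lush}

The factor $\theta<1$ in \eqref{eq:fw} leaves some room in the
coordinates measured by $q_n$. Proposition~\ref{prop:support} turns
this room into an estimate which is uniform in $n$.

\begin{prop}\label{prop:upper}
Let $K=16/\delta$. Then $\|x\|_n\leq KZ(x)$ for every $n\geq1$ and
every $x\in G_n$.
\end{prop}

\begin{proof}
We first claim that, for every $m\geq1$,
\begin{equation}\label{eq:room}
y\in G_m,\ \ p_m(y)\leq1,\ \ Z(y)\leq\frac\delta{16},\ \
\varphi\in L_m\quad\Longrightarrow\quad|\varphi(y)|\leq1-\frac\delta4 .
\end{equation}
Indeed, \eqref{eq:fw} and Lemma~\ref{lem:basic}(c) give
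$q_m(y)\leq\theta+(3+b)Z(y)$. Let $v\in\Omega_m$ with $p_m(v)=0$ and
$q_m(v)\leq1$, so that $Z(v)\leq\|v\|_m\leq1/(1-b)$. The vectors
$y'=\pm y+\frac\delta2v$ satisfy $p_m(y')\leq1$ and
$$
q_m(y')+bZ(y')\leq\theta+(3+2b)\frac\delta{16}+\frac{\delta}{2(1-b)}
\leq\theta+\frac\delta4+\frac{2\delta}3<1 .
$$
So $\|y'\|_m\leq1$ by Lemma~\ref{lem:basic}(d). Taking the supremum
over $v$ we get $|\varphi(y)|+\frac\delta2\tau_m(\varphi)\leq1$, which
proves \eqref{eq:room}.

Suppose now that $x\in G_n$ has $\|x\|_n=1$ and $Z(x)\leq\delta/16$.
Then $p_n(x)\leq1$, so \eqref{eq:room} applies to $P_mx$ for
$1\leq m\leq n$. Consequently, for every $s$ with $l_s\leq n$,
$$
|f_s(x)|\leq|\varphi_s(x)|+|d_s(x)|\leq1-\frac\delta4+\frac\delta8<1 .
$$
By Proposition~\ref{prop:support}, there is $\varphi\in L_n$ with
$\varphi(x)=1$. This contradicts \eqref{eq:room}.
\end{proof}

For $x\in\Omega$ define
$$
\|x\|=\sup_n\|P_nx\|_n\in[0,\infty].
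$$
The terms in the supremum increase with $n$, by \eqref{eq:proj}. We
need many finitely supported vectors with $\|x\|\leq1$, and we obtain
them by averaging random extensions of points of $R_n$. Put
$n_s=l_{s+1}-1$ for $s\geq0$, so that $n_0=0$.

\begin{lemma}\label{lem:extension}
Let $r\geq1$ and $m=n_{r-1}$, and let $\rho_0\in R_m$ satisfy
$$
\max\{|w_j(\rho_0)|,|w_j'(\rho_0)|\}+Z\bigl(z_j^m(\rho_0)\bigr)
\leq1-3^{-r}\qquad(1\leq j<r).
$$
Then there is a finitely supported $x$ with $P_mx=\rho_0$ and
$\|x\|\leq1$. If $r=1$, one can take $x=\rho_0$.
\end{lemma}

\begin{proof}
We define a random vector $\rho\in\Omega$ with $P_m\rho=\rho_0$, one
level at a time, and we check by induction that $P_n\rho\in R_n$.
Write $A_j=w_j(\rho)w_j'(\rho)$. For $n>m$, level $n$ is given by the
following rules.
\begin{itemize}
\item If $n=l_s$, choose a random sign $\eps_s$ whose conditional mean
given $P_{n-1}\rho$ is $\varphi_s(\rho)$. This number lies in $[-1,1]$
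because $P_{n-1}\rho\in R_{n-1}$. Put
$d_s(\rho)=\eps_s-\varphi_s(\rho)$ and $e_s(\rho)=e_s'(\rho)=0$.
\item For each $j$ with $l_j<n$, the component of $\rho(n)$ in the
$j$-th copy is $bA_j\rho(n-1)$, unless $n=l_s$ with $s>r$. In that
case it is $0$.
\end{itemize}
Thus, for $s\geq r$, we have $f_s(\rho)=\eps_s$, while $w_s(\rho)$ and
$w_s'(\rho)$ have modulus at most $\theta$ and are determined by
$P_{l_s-1}\rho$.

Let $s\geq r$ with $n_s<n$. If $l_s<l\leq n_s$, the only non-zero
linear coordinates of the vector $\rho(l)\in\Omega_l$ are among the
$M_j(\rho(l))=bA_j\rho(l-1)$. By Lemma~\ref{lem:basic},
$$
Z(\rho(l))\leq\|\rho(l)\|_l\leq\frac b{1-b}\,Z(\rho(l-1))
\leq\frac13\,Z(\rho(l-1)).
$$
Also $Z(\rho(l_s))\leq1$, since $P_{l_s}\rho\in R_{l_s}$. Hence
$Z(\rho(n_s))\leq3^{-s-3}$. By the second rule,
$$
z_j^n(P_n\rho)=z_j^m(\rho_0)
-bA_j\sum_{s\geq\max\{r,j\},\ n_s<n}\rho(n_s),
$$
where the first term is absent if $j\geq r$. The last term has
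$Z$-norm at most
$$
b\sum_{s\geq r}3^{-s-3}=\tfrac12\,b\,3^{-r-2}
\leq\min\{3^{-r},\delta\}.
$$
So the conditions of Definition~\ref{def:R} hold both for $j<r$ and
for $j\geq r$, and $P_n\rho\in R_n$.

Each level of $\rho$ takes finitely many values. Let $x=\E\rho$,
computed level by level. Then $P_mx=\rho_0$ and $P_nx\in\ec(R_n)$ for
all $n$, so $\|x\|\leq1$. If $s>r$, the vector $P_{[l_s,n_s]}\rho$ is
the product of the scalar $d_s(\rho)$ and a vector determined by
$P_{l_s-1}\rho$. The conditional mean of $d_s(\rho)$ given
$P_{l_s-1}\rho$ is zero, so $P_{[l_s,n_s]}x=0$. The same argument
applies when $s=r=1$, because $H_1$ contains no copies.
\end{proof}

The case $r=1$ shows that $\|\cdot\|$ coincides with the given norm on
$E$. On $G=\bigcup_nG_n$, Lemma~\ref{lem:basic}(a) and
Proposition~\ref{prop:upper} give
\begin{equation}\label{eq:equiv}
Z(x)\leq\|x\|\leq KZ(x)\qquad(x\in G).
\end{equation}
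In particular, $\|\cdot\|$ is a finite norm on $E\oplus G$.

\begin{definition}
$X$ is the completion of $(E\oplus G,\|\cdot\|)$, and $W$ is the
closure of $G$ in $X$.
\end{definition}

The projection $P_0$ has norm one and kernel $W$, which gives
Theorem~\ref{th:main}(a). By \eqref{eq:equiv} and
Lemma~\ref{lem:basic}(a),(b), the sequence $(H_l)_{l\geq1}$ is a
finite-dimensional decomposition of $W$, and successive blocks satisfy
$$
\Bigl\|\sum_jx_j\Bigr\|\leq K\Bigl(\sum_j\|x_j\|^2\Bigr)^{1/2}.
$$
Hence bounded block sequences are weakly null, that is, the
decomposition is shrinking. This gives Theorem~\ref{th:main}(b), and
it shows that $\bigcup_n\Omega_n^*$ is norm dense in $X^*$.

\begin{lemma}\label{lem:dual}
The norm in $X^*$ of a functional $u\in\Omega_n^*$ is $\|u\|_*$.
Moreover, $\|x\|=\sup_s|f_s(x)|$ for every $x\in X$.
\end{lemma}

\begin{proof}
Clearly $\|u\|\leq\|u\|_*$. Let $\rho\in R_n$ and $0<\lambda<1$.
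Multiply the parameters $w_s(\rho)$, $w_s'(\rho)$, $z_s^n(\rho)$ by
$\lambda$ to obtain $\rho_\lambda\in R_n$. Choose $r$ with
$n_{r-1}\geq n$ and $3^{-r}\leq1-\lambda$, and extend $\rho_\lambda$
to a point of $R_{n_{r-1}}$ as in the proof of \eqref{eq:proj}.
Lemma~\ref{lem:extension} applies to this point and gives $x\in B_X$
with $P_nx=\rho_\lambda$. Therefore $|u(\rho_\lambda)|\leq\|u\|$. Since
$\rho_\lambda\to\rho$ as $\lambda\uparrow1$, we get
$\|u\|_*\leq\|u\|$.

In particular $\|f_s\|=1$, so it is enough to prove the second
assertion for finitely supported $x$. Proposition~\ref{prop:support}
shows that
$$
\|P_nx\|_n=\max\Bigl\{p_n(P_nx),\ \sup_k|\varphi_{n,k}(x)|\Bigr\}
\qquad(n\geq1).
$$
Given $n$ and $k$, there is $s$ such that $\varphi_s=\varphi_{n,k}$
and $l_s$ lies beyond the support of $x$. For this $s$ we have
$f_s(x)=\varphi_{n,k}(x)$. Thus $\|P_nx\|_n\leq\sup_s|f_s(x)|$ for
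every $n$.
\end{proof}

\begin{theorem}\label{th:lush}
$X$ is lush and, consequently, $n(X)=1$.
\end{theorem}

\begin{proof}
If $n\geq l_s$, then $|f_s|=1$ on $R_n$. By Lemma~\ref{lem:dual},
\begin{equation}\label{eq:spear}
\max_\pm\|f_s\pm u\|=1+\|u\|
\end{equation}
for every $u\in\Omega_n^*$ and hence, by density, for every
$u\in X^*$.

Given $y\in S_X$ and $\eps>0$, Lemma~\ref{lem:dual} provides
$f=\pm f_s$ such that $y$ belongs to the slice
$S=\{\xi\in B_X:f(\xi)>1-\eps\}$. By \eqref{eq:spear},
$\sup_{\xi\in S}|u(\xi)|=\|u\|$ for every $u\in X^*$. The Hahn--Banach
theorem gives $\ecc(S\cup-S)=B_X$. So $X$ is lush, and $n(X)=1$ by
\cite[Proposition~2.2]{BKMW}.
\end{proof}

\section{The counterexamples}\label{sec:counter}

So far we have only used that the cubic term in \eqref{eq:z} is small.
We now use that it is present. If a vector of $B_X$ has $w_s$ close to
$1$ and $w_s'$ close to $\pm1$, then its tail $y$ must satisfy
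$M_sy\approx\pm by$. A copy of $c_0$ would allow both signs with the
same tail.

\begin{theorem}\label{th:noc0}
$W$ contains no isomorphic copy of $c_0$.
\end{theorem}

\begin{proof}
Suppose that it does, and put $\eps=b/100$. By James' theorem
\cite{James}, a space containing $c_0$ contains almost isometric
copies of it. Since the unit vector basis of $c_0$ is weakly null, a
gliding hump argument gives successive blocks $x_j\in G$ such that
$$
(1-\eps)\max_j|a_j|\leq\Bigl\|\sum_ja_jx_j\Bigr\|\leq\max_j|a_j|
$$
for all finitely supported $(a_j)$. By Lemma~\ref{lem:dual}, after
changing the signs of some $x_j$, there are
$g_j\in\{f_s:s\in\N\}$ with $g_j(x_j)>1-2\eps$. As
$\sum_i|g_j(x_i)|\leq1$, we have
\begin{equation}\label{eq:g}
\sigma_j\,g_j\Bigl(\sum_{i\in J}\sigma_ix_i\Bigr)\geq1-4\eps
\end{equation}
for every finite set $J$, all signs $\sigma_i$, and every $j\in J$.
Fix $s$ such that $f_{i(s)}=g_1$, $f_{j(s)}=g_2$, and $l_s$ lies
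beyond the supports of $x_1$ and $x_2$.

We claim that there is a finite sum $y=\sum_{j\in J}x_j$, supported
beyond $l_s$, with
\begin{equation}\label{eq:large}
Z(y)\geq1/7 .
\end{equation}
Along a subsequence, $(g_j)$ converges weak$^*$ to some
$g\in B_{X^*}$. Along this subsequence the functionals
$(g_j-g)(\Id-P_0)$ are weak$^*$-null; they vanish on $E$ and have norm
at most $4$. The decomposition of $W$ is shrinking, so along a further
subsequence they are within $\eps$ of functionals $u_j$ supported on
successive intervals. Then $\|u_j\|_*\leq5$ by Lemma~\ref{lem:dual},
and $U(u_j)\leq5K$ by \eqref{eq:equiv}.

Choose $N$ with $5K\sqrt{2/N}\leq1$, and let $J$ consist of $N$
indices of the last subsequence. Since $\sum_j|g(x_j)|\leq1$, we can
take them so large that $y=\sum_{j\in J}x_j$ is supported beyond $l_s$
and $|g(y)|\leq\eps$. Put $u=\frac1N\sum_{j\in J}u_j$. By
\eqref{eq:g}, $u(y)\geq1-6\eps\geq6/7$.

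To estimate $U(u)$, let $(I_i)$ be disjoint intervals. Each
$NuP_{I_i}$ is the sum of those $u_j$ which are supported in $I_i$ and
of at most two further terms $u_jP_{I_i}$. Each $u_j$ is supported in
at most one $I_i$. Therefore
$$
\Bigl(\sum_i\|uP_{I_i}\|_*^2\Bigr)^{1/2}
\leq\frac1N\sum_{j\in J}\|u_j\|_*
+\frac1N\Bigl(2\sum_{j\in J}U(u_j)^2\Bigr)^{1/2}
\leq5+5K\sqrt{2/N}\leq6 .
$$
So $U(u)\leq6$, and \eqref{eq:large} follows.

Now choose $n$ with $y\in G_{n-1}$, and let $\sigma=\pm1$. For
$t,t'\in[-1,1]$ we have $|tt'-\sigma|=1-\sigma tt'\leq2-t-\sigma t'$.
Hence every $\xi\in R_n$ satisfies
\begin{equation}\label{eq:convex}
Z\bigl(M_s\xi-\sigma bP_{[l_s,n-1]}\xi\bigr)
\leq1-w_s(\xi)+b\bigl(2-w_s(\xi)-\sigma w_s'(\xi)\bigr).
\end{equation}
The left-hand side is convex in $\xi$ and the right-hand side is
affine, so \eqref{eq:convex} holds whenever $\|\xi\|_n\leq1$. We apply
it to $\xi=x_1+\sigma x_2+y$. Here $M_s\xi=M_sy$,
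$P_{[l_s,n-1]}\xi=y$ and $e_s(\xi)=e_s'(\xi)=0$. By \eqref{eq:g},
$$
w_s(\xi)=\theta g_1(\xi)\geq1-\delta-4\eps,\qquad
\sigma w_s'(\xi)=\theta\sigma g_2(\xi)\geq1-\delta-4\eps .
$$
Thus $Z(M_sy-\sigma by)\leq(1+2b)(\delta+4\eps)$ for both values of
$\sigma$. By the triangle inequality,
$$
Z(y)\leq\frac{(1+2b)(\delta+4\eps)}b
\leq\frac32\Bigl(\frac1{20}+\frac1{25}\Bigr)=\frac{27}{200}<\frac17,
$$
which contradicts \eqref{eq:large}.
\end{proof}

It remains to estimate the numerical index of the dual. The second
half of the next proof is a quantitative form of the continuity of the
numerical index under renorming \cite{FMP}.

\begin{prop}\label{prop:dualindex}
Let $E\neq\{0\}$ and $\kappa=(1+b)/(1-b)$. Then
$$
n(X^*)\leq\kappa^2\,n(E^*)+2\kappa^2\sqrt b
+\frac{\kappa(\kappa-1)}{\sqrt b}.
$$
\end{prop}

\begin{proof}
In linear coordinates, $(\Omega_n,N_n)$ is the $\ell_\infty$-sum of
$E$ and the space of the remaining coordinates, and $P_n$ maps the
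unit ball of $N_{n+1}$ onto that of $N_n$. So the dual norms of the
$N_n$ are compatible. By Lemmas~\ref{lem:basic}(e) and \ref{lem:dual},
they extend to a norm $|\cdot|$ on $X^*$ with
$(1-b)|u|\leq\|u\|\leq(1+b)|u|$. For this norm $X^*=E^*\oplus_1V$,
where $V$ is the closed span of the functionals depending only on the
remaining linear coordinates. The numerical index of an $\ell_1$-sum
is the smallest index of a summand \cite[Proposition~1]{MP}, so
$n(X^*,|\cdot|)\leq n(E^*)$.

We use two standard inequalities, valid for $\alpha>0$ and for an
operator $T$ on any Banach space (see \cite[\S\S2, 3 and 9]{BoDu}):
$$
\|\exp(\pm\alpha T)\|\leq\exp(\alpha\,v(T)),\qquad
v(T)\leq\max_\pm\frac{\|\Id\pm\alpha T\|-1}\alpha .
$$
Let $T$ be an operator on $X^*$ which has norm one and numerical
radius $\nu$ with respect to $|\cdot|$. For $\alpha=\sqrt b$,
$$
|\Id\pm\alpha T|\leq\exp(\alpha\nu)+\exp(\alpha)-1-\alpha
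\leq1+\alpha\nu+2\alpha^2 .
$$
With respect to the original norm, we then have $\|T\|\geq1/\kappa$
and
$$
v(T)\leq\frac{\kappa(1+\alpha\nu+2\alpha^2)-1}{\alpha}.
$$
Taking the infimum over $T$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
For every choice of $b$, (a) and (b) were obtained in
Section~\ref{sec:lush}, (c) is Theorem~\ref{th:lush}, and (d) is
Theorem~\ref{th:noc0}. The bound in Proposition~\ref{prop:dualindex}
tends to $n(E^*)$ as $b\downarrow0$, so (e) holds for small $b$.
\end{proof}

\begin{example}\label{ex:main}
{\slshape For every $\eta>0$ there is an infinite-dimensional Banach
space $X$ with separable dual, not containing $c_0$, such that
$n(X)=1$ and $n(X^*)\leq\eta$.\ } Take for $E$ the Euclidean plane in
Theorem~\ref{th:main}. The rotation through a right angle shows that
$n(E^*)=0$, and $W$ has finite codimension in $X$. Since $X^*$ is
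separable, $X$ does not contain $\ell_1$ either.
\end{example}

The freedom in the choice of $E$ shows that spaces of this kind are
abundant.

\begin{corollary}
Every separable Banach space $E$ is isometric to a $1$-complemented
subspace of a separable lush space $X$ such that
\begin{enumerate}
\item[(a)] $X$ contains $c_0$ only if $E$ does;
\item[(b)] $X$ contains $\ell_1$ only if $E$ does;
\item[(c)] $X^*$ is separable if $E^*$ is.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $X=E\oplus W$ be as above; then (c) is clear. Every operator from
$c_0$ into a space not containing $c_0$ is compact. So, if
$Y\subset X$ is isomorphic to $c_0$, then $\Id-P_0$ is compact on $Y$,
and $P_0$ embeds a finite-codimensional subspace of $Y$ into $E$. This
gives (a). If $E$ does not contain $\ell_1$, Rosenthal's theorem shows
that bounded sequences in $E$ have weakly Cauchy subsequences. The
same holds in $W$, hence in $X$, and (b) follows.
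\end{proof}

The restriction to real scalars matters for our proof. In
Proposition~\ref{prop:support} we moved the mean of a random sign by
$t$ at an $L_1$-cost of $t$, whereas on the unit circle the cost may
be of order $\sqrt t$. We do not know whether Example~\ref{ex:main}
has a complex counterpart. In particular, the question in
\cite[\S4]{KMP} whether an infinite-dimensional reflexive complex
space can have numerical index~$1$ is not answered here.

\end{document}
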